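# Short completeness and termination proofs for preferential conditional logics based on neighbourhood semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgess' conditional logic PCL and fourteen of its extensions are considered, together with the neighbourhood models and labelled sequent calculi of Girlando, Negri and Olivetti. A single finite model construction is shown to give completeness of the axiom systems, cut-free completeness of the calculi and the finite model property. It also yields a terminating root-first proof search for all fifteen calculi. The worlds are pairs of sets of subformulas, and the neighbourhoods are chosen greedily. Finally, two axiom systems with weak centering, whose completeness was left open, are shown to be incomplete, and the missing axiom is supplied.

## 1 Introduction

A conditional $A>B$ says that $B$ holds in the most normal, or the closest, cases in which $A$ holds. When cases need not be comparable, the resulting logic is the system PCL of Burgess [2] and Veltman [13]. Its flat fragment corresponds to the system P of non-monotonic reasoning [8].

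Girlando, Negri and Olivetti [6] study PCL and its extensions by means of neighbourhood models. Their main result is the adequacy of this semantics: validity, validity in finite models, axiomatic derivability and cut-free derivability in a labelled calculus coincide, and root-first proof search decides them. It is proved in parts (Theorems 3.1, 3.10, 3.13, 4.1, 5.6, 6.3, 6.4 and 7.1–7.3 of the arXiv version, to which we refer throughout). The axiomatic part leaves out weak centering without centering, and the part on proof search leaves out absoluteness.

In this paper all the parts are obtained from one construction. We list conditions under which a finite family of sets of subformulas can be turned into a model. Maximal consistent sets satisfy these conditions, which gives axiomatic completeness. Proof search repairs the same conditions one at a time, which gives termination and cut-free completeness. The only result used without proof is Lindenbaum's lemma. In particular, no structural property of the calculi is needed.

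The outcome, Theorem 5.4, covers all fifteen logics. The calculi are those of [6], but the search strategy is different. The axiom systems are those of [6] as well, except in two of the cases left open there, where an additional axiom is necessary.

Section 2 recalls the logics and their models. Section 3 contains the construction and proves axiomatic completeness. Section 4 recalls the calculi, and Section 5 proves termination and semantic completeness. Section 6 discusses earlier work and the origin of the ideas.

## 2 Preferential logics and their models

Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to$ and $>$. Negation and $\top$ are defined as usual.

**Definition 2.1.** A *neighbourhood model* consists of a non-empty set of worlds, a valuation and, for each world $x$, a set $N(x)$ of non-empty sets of worlds. We write $\alpha\Vdash^\exists A$ if some world of $\alpha$ forces $A$, and $\alpha\Vdash^\forall A$ if all do. The Boolean clauses are classical, and

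> $x\Vdash A>B$ iff every $\alpha\in N(x)$ with $\alpha\Vdash^\exists A$ includes some $\beta\in N(x)$ with $\beta\Vdash^\exists A$ and $\beta\Vdash^\forall A\to B$.

The axiom system for PCL adds the following to classical propositional logic.

- (RCEA) From $A\leftrightarrow B$ infer $(A>C)\leftrightarrow(B>C)$.
- (RCK) From $A\to B$ infer $(C>A)\to(C>B)$.
- (ID) $A>A$.
- (R-And) $(A>B)\wedge(A>C)\to(A>(B\wedge C))$.
- (CM) $(A>B)\wedge(A>C)\to((A\wedge B)>C)$.
- (OR) $(A>C)\wedge(B>C)\to((A\vee B)>C)$.

The extensions use the following conditions and axioms.

| Name | Condition on each $x$ | Axioms |
|---|---|---|
| **N**, normality | $N(x)\ne\emptyset$ | (N) $\neg(\top>\bot)$ |
| **T**, total reflexivity | $x\in\bigcup N(x)$ | (T) $A\to\neg(A>\bot)$ |
| **W**, weak centering | $x\in\alpha$ for all $\alpha\in N(x)$ | (W) $(A>B)\to(A\to B)$ |
| **C**, centering | **W** and $\{x\}\in N(x)$ | (C) $A\wedge B\to(A>B)$ |
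| **U**, uniformity | $\bigcup N(y)=\bigcup N(x)$ for $y\in\bigcup N(x)$ | (U₁) $(\neg A>\bot)\to(\neg(\neg A>\bot)>\bot)$; (U₂) $\neg(A>\bot)\to((A>\bot)>\bot)$ |
| **A**, absoluteness | $N(y)=N(x)$ for $y\in\bigcup N(x)$ | (A₁) $(A>B)\to(C>(A>B))$; (A₂) $\neg(A>B)\to(C>\neg(A>B))$ |

A logic $K$ is given by a possibly empty initial segment of **N**, **T**, **W**, **C**, together with at most one of **U**, **A**. This makes fifteen logics. A *$K$-model* satisfies the conditions of $K$, and the system $\mathcal H_K$ has the corresponding axioms. "Under **T**" means that **T** is among the conditions of $K$, and similarly for the others.

Under **W**, let $\mathcal H_K^+$ be $\mathcal H_K$ with the axiom

$$(\mathrm W^+)\qquad A\wedge(\top>B)\to(A>B).$$

Otherwise let $\mathcal H_K^+=\mathcal H_K$. Under **C**, the new axiom follows from (W) and (C). Under **W** and **A** it is derivable too: (A₁) takes $\top>B$ to $A>(\top>B)$, and (W) with (RCK) gives $A>B$. So the addition affects only PW and PWU, the logics with conditions **NTW** and **NTWU**.

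## 3 Soundness and completeness of the axiom systems

### 3.1 Soundness

**Theorem 3.1 (Soundness).** *Every theorem of $\mathcal H_K^+$ is valid in all $K$-models.*

*Proof.* Clearly (ID) is valid, and the rules preserve validity in a model.

Suppose $x$ forces $A_1>B_1$ and $A_2>B_2$, and $\alpha\in N(x)$ satisfies $\alpha\Vdash^\exists A_1\vee A_2$. For $i=1,2$ in turn, if the current neighbourhood contains an $A_i$-world, shrink it according to the truth condition of $A_i>B_i$. The result $\beta$ satisfies $\beta\Vdash^\exists A_1\vee A_2$ and $\beta\Vdash^\forall A_i\to B_i$ for both $i$. This gives (R-And), (CM) and (OR).

The formula $A>\bot$ holds at $x$ exactly when $\bigcup N(x)$ has no $A$-world. This gives (N), (T), (U₁) and (U₂). For (W) and (W⁺), note that $N(x)\neq\emptyset$ and that every $\beta$ supplied by the truth condition contains $x$. For (C) take $\beta=\{x\}$. For (A₁) and (A₂) take $\beta=\alpha$, whose worlds force the same conditionals as $x$. ∎

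### 3.2 The finite model construction

Fix a formula $F$, and let $\Sigma$ be the set of its $n$ subformulas. A *type* is a pair $s=(s^+,s^-)$ of subsets of $\Sigma$, to be made true and false respectively. Let $\mathrm{Cond}(s)$ be the set of conditionals in $s^+$. For a set $J$ of conditionals, we say that

- $t$ *respects* $J$ if $A\in t^-$ or $B\in t^+$ for every $A>B$ in $J$;
- $t$ *triggers* $J$ if it respects $J$ and $A\in t^+$ for some $A>B$ in $J$.

**Definition 3.1.** A *$K$-family* consists of a type $r$ and a set $S$ of types satisfying the conditions below. They are required for every $s\in S\cup\{r\}$, every $J\subseteq\mathrm{Cond}(s)$ and, where $G$ and $H$ are mentioned, every $G>H$ in $s^-$.

- **(h0)** $\bot\notin s^+$, and no atom is in $s^+\cap s^-$. A conjunction in $s^+$ has both conjuncts in $s^+$, and a conjunction in $s^-$ has a conjunct in $s^-$; dually for disjunctions. If $A\to B$ is in $s^+$, then $A\in s^-$ or $B\in s^+$. If it is in $s^-$, then $A\in s^+$ and $B\in s^-$.
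- **(h1)** Some $t\in S$ respects $J$, has $G$ or $H$ in $t^-$, and has $G$ or an antecedent from $J$ in $t^+$.

The remaining conditions are imposed only under the letter in their name.

- **(hN)** Some $t\in S$ respects $J$.
- **(hT)** $s\in S$, and either $s$ respects $J$ or some $t\in S$ triggers $J$.
- **(hU)** For each $u\in S$, either $u$ respects $J$ or some $t\in S$ triggers $J$.
- **(hW)** $s$ respects $J$.
- **(hW′)** Either $G\in s^-$, or some $t\in S$ with $G\in t^+$ and $H\in t^-$ respects $J$.
- **(hC)** $G\in s^-$ or $H\in s^-$.
- **(hA)** $\mathrm{Cond}(s)=\mathrm{Cond}(r)$. If $K$ also has **C**, then $s=r$.

**Definition 3.2.** A *chain for $s$* is a sequence $t_1,\dots,t_k$ in $S$, with $k\ge1$, in which each $t_i$ respects

$$J_i=\{A>B\in\mathrm{Cond}(s) : A\notin t_j^+\text{ for all }j<i\}.$$

Thus a conditional must be respected up to and including the first occurrence of its antecedent. Non-empty initial segments of chains are chains.

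**Lemma 3.2.** *Let $P,Q\subseteq S$. Suppose that each $J\subseteq\mathrm{Cond}(s)$ is respected by a member of $Q$ or triggered by a member of $P$. Then some chain for $s$ has its last term in $Q$ and all other terms in $P$.*

*Proof.* Given $t_1,\dots,t_{i-1}$, choose $t_i\in Q$ respecting $J_i$ if possible, and stop. Otherwise choose $t_i\in P$ triggering $J_i$. In that case $J_{i+1}\subsetneq J_i$, so the process stops. ∎

**Theorem 3.3 (Model existence).** *From a $K$-family with $F\in r^-$ one can construct a finite $K$-model falsifying $F$.*

*Proof.* The worlds are the members of $S\cup\{r\}$, and an atom holds at $s$ iff it is in $s^+$. There are three cases for the neighbourhoods.

1. Without **W**, $N(s)$ consists of the sets $\{t_1,\dots,t_k\}$, where $t_1,\dots,t_k$ is a chain for $s$.
2. Under **W** without **A**, it consists of the sets $\{s,t_1,\dots,t_k\}$ instead. Under **C** we also add $\{s\}$. Without **C** we keep $\{s\}$ out: take two copies of every type as worlds, and admit only chains with $t_1\neq s$. Any chain can be made admissible by replacing its first term with the other copy.
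3. Under **W** and **A**, $N(s)=\{S\}$.

*This is a $K$-model.* In cases 1 and 2, (hN) supplies a chain of length one, which gives normality. Apply Lemma 3.2 with $P=S$ and $Q$ a singleton. Then (hT) gives $s\in\bigcup N(s)$, and (hU) gives $\bigcup N(s)=S$. Weak centering and centering hold by construction. Absoluteness follows from (hA), because the chains for $s$ depend only on $\mathrm{Cond}(s)$. In case 3 it suffices to note that $r\in S$, and that $S=\{r\}$ under **C**.

*Every $s$ forces the formulas in $s^+$ and none of those in $s^-$.* We use induction on formulas. The atomic and Boolean cases follow from (h0).

Let $A>B\in s^+$. By the induction hypothesis, a world that respects $\{A>B\}$ forces $A\to B$. Under **W** this applies to $s$, which disposes of the neighbourhood $\{s\}$. In case 3 it applies to every world, by (hW) and (hA), and we are done.

Now let $\alpha\Vdash^\exists A$, where $\alpha$ comes from a chain $t_1,\dots,t_k$. Take the least $i\geq1$ such that the neighbourhood $\beta\subseteq\alpha$ coming from $t_1,\dots,t_i$ contains an $A$-world. No $t_j$ with $j<i$ forces $A$. Hence $A>B\in J_i$, so $t_i\Vdash A\to B$. It follows that $\beta\Vdash^\forall A\to B$.

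Let $G>H\in s^-$. By (h1), Lemma 3.2 applies to

$$P=\{t\in S: G\in t^-\text{ or }H\in t^-\},\qquad Q=\{t\in P:G\in t^+\}.$$

We obtain a chain in which no term forces $G\wedge H$ and the last term forces $G$. In case 3 the last term already shows that $s\nVdash G>H$. In the other cases the neighbourhood coming from the chain shows this, unless it contains a world forcing $G\wedge H$.

That can happen only in case 2, with $s\Vdash G\wedge H$. Then $G,H\notin s^-$. By (hC), $K$ does not have **C**. By (hW′), some $t$ respects $\mathrm{Cond}(s)$ and forces $G\wedge\neg H$. So $t\ne s$ and $\{s,t\}\in N(s)$. This neighbourhood is minimal, since every member of $N(s)$ has at least two elements. Hence $s\nVdash G>H$. ∎

### 3.3 Completeness

**Lemma 3.4.** *The following are derivable in PCL.*

1. $(A>B)\to(E>(A\to B))$*, provided* $\vdash A\to E$.
2. $(A>\bot)\to(E>\neg A)$.
3. $(E>(G\wedge H))\to(G>H)$*, provided* $\vdash G\to E$.

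*Proof.* (1) By (RCK), $A>B$ gives $A>(A\to B)$. By (ID) and (RCK), $(E\wedge\neg A)>(A\to B)$. Apply (OR) and (RCEA).

(2) From $A>\bot$ we get $A>E$, and then $(A\wedge E)>\bot$ by (CM). Item 1 gives $E>\neg(A\wedge E)$. Combine this with $E>E$ by (R-And) and (RCK).

(3) We get $E>G$ and $E>H$ by (RCK). Apply (CM) and (RCEA). ∎

**Theorem 3.5 (Completeness).** *If $F$ is not derivable in $\mathcal H_K^+$, it fails in a finite $K$-model.*

*Proof.* Let $X,Y,Z$ range over maximal consistent sets, and fix one, $X_0$, that omits $F$. Put $X^E=\{B:E>B\in X\}$. By (ID), (R-And) and (RCK), this set contains $E$ and is deductively closed. So Lindenbaum's lemma gives:

$$\text{if }E>B\notin X,\text{ then some }Y\supseteq X^E\text{ omits }B.\tag{$*$}$$

Write $XRY$ if $Y$ omits every $A$ with $A>\bot\in X$. By Lemma 3.4(2), $Y\supseteq X^E$ implies $XRY$. Under **U** or **A**, let $\mathcal S=\{Y:X_0RY\}$. Otherwise let $\mathcal S$ consist of all maximal consistent sets.

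Consider the implications $\varphi\to(\neg\varphi>\bot)$ and $\neg\varphi\to(\varphi>\bot)$. Under **U** they are derivable for every $\varphi$ of the form $A>\bot$, by (U₁), (U₂) and (RCEA). Under **A** they are derivable for every conditional $\varphi$: take $C=\neg\varphi$ in (A₁) and $C=\varphi$ in (A₂), and use (ID), (R-And) and (RCK).

Every member of $\mathcal S$ therefore agrees with $X_0$ on these $\varphi$. So under **U** or **A** we have $\{Y:XRY\}=\mathcal S$ for all $X\in\mathcal S\cup\{X_0\}$. For such $X$, in every logic, the sets provided by $(*)$ belong to $\mathcal S$.

The type of $X$ is $(\Sigma\cap X,\Sigma\setminus X)$. Let $r$ be the type of $X_0$, and let $S$ be the set of types of members of $\mathcal S$. By Theorem 3.3 it suffices to show that this is a $K$-family.

Let $s$ be the type of $X\in\mathcal S\cup\{X_0\}$, and let $J\subseteq\mathrm{Cond}(s)$. Let $D$ be the disjunction of the antecedents in $J$, with $D=\bot$ if $J$ is empty. By Lemma 3.4(1), if $E$ is $D$, $D\vee G$ or $\top$, then the type of every $Y\supseteq X^E$ respects $J$.

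- (h0) is a property of maximal consistent sets. (hW) and (hC) follow directly from (W) and (C).
- (h1): Put $E=D\vee G$. By Lemma 3.4(3), $E>(G\wedge H)\notin X$. Apply $(*)$.
- (hN): Apply $(*)$ to $\top>\bot$.
- (hT), (hU): If $D>\bot\notin X$, then $(*)$ gives a type that triggers $J$. Otherwise every $Z$ with $XRZ$ omits $D$, so its type respects $J$. Under **U** this covers all of $\mathcal S$. Under **T** we have $XRX$, which also shows $X\in\mathcal S$.
- (hW′): If $G\in X$, then $\top>(G\to H)\notin X$, since (W⁺) would give $G>(G\to H)$ and hence $G>H$. Apply $(*)$.
- (hA): Agreement on conditionals was shown above. Under **C**, if $B\in X$ then $\top>B$ is in $X$ by (C), hence in $X_0$. So $B\in X_0$ by (W), and $X=X_0$. ∎

The countermodel has at most $2^{n+1}$ worlds.

**Proposition 3.6.** *Without* (W⁺), *the axiom systems for PW and PWU are incomplete.*

*Proof.* On $V=\{x,y,z\}$ put

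$$N(x)=\{\{x\},\{y\},\{y,z\}\},\qquad N(y)=\{\{y\},V\},\qquad N(z)=\{\{z\},V\}.$$

This frame satisfies **N**, **T** and **U**. It validates (W), because $\{w\}\in N(w)$ for each $w$. So it validates all theorems of both systems. Let $p$ hold exactly at $x,z$, and $q$ exactly at $x,y$. Then $x$ forces $p$ and $\top>q$ but not $p>q$. Thus an instance of (W⁺) is underivable, although it is valid by Theorem 3.1. ∎

## 4 The labelled sequent calculi

We recall the calculi of [6] in a compact notation. There are world labels $x,y,\dots$ and neighbourhood labels $a,b,\dots$. Under **C** the latter include the terms $\{x\}$. The *relational atoms* are $a\in N(x)$, $x\in a$ and $a\subseteq b$, and they occur only in antecedents. The other labelled formulas are $x:A$, $a\Vdash^\exists A$, $a\Vdash^\forall A$ and $x\Vdash_a A\mid B$. The last one says that some $c\in N(x)$ with $c\subseteq a$ satisfies $c\Vdash^\exists A$ and $c\Vdash^\forall A\to B$.

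We mark a formula by $+$ when it is in the antecedent and by $-$ when it is in the succedent. A sequent is *initial* if it contains $+x:\bot$, or both $+x:p$ and $-x:p$ for an atom $p$.

Rules are read root-first. The propositional rules are the usual G3 rules, with the label carried along. They and the starred rules below delete their principal formula, and all other rules keep it. A label marked "!" must be fresh, and "or" separates two premisses.

| Rule | Principal formulas | Added formulas |
|---|---|---|
| L∀ | $x\in a,\ +a\Vdash^\forall A$ | $+x:A$ |
| R∀\* ($y$!) | $-a\Vdash^\forall A$ | $y\in a,\ -y:A$ |
| L∃\* ($y$!) | $+a\Vdash^\exists A$ | $y\in a,\ +y:A$ |
| R∃ | $x\in a,\ -a\Vdash^\exists A$ | $-x:A$ |
| L> | $a\in N(x),\ +x:A>B$ | $-a\Vdash^\exists A$ or $+x\Vdash_aA\mid B$ |
| R>\* ($a$!) | $-x:A>B$ | $a\in N(x),\ +a\Vdash^\exists A,\ -x\Vdash_aA\mid B$ |
| L∣\* ($c$!) | $+x\Vdash_aA\mid B$ | $c\in N(x),\ c\subseteq a,\ +c\Vdash^\exists A,\ +c\Vdash^\forall A\to B$ |
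| R∣ | $c\in N(x),\ c\subseteq a,\ -x\Vdash_aA\mid B$ | $-c\Vdash^\exists A$ or $-c\Vdash^\forall A\to B$ |

The *relational rules* depend on $K$.

| Under | Rule | Principal formulas | Added formulas |
|---|---|---|---|
| all | Ref | none | $a\subseteq a$ |
| all | Tr | $c\subseteq b,\ b\subseteq a$ | $c\subseteq a$ |
| all | L⊆ | $x\in a,\ a\subseteq b$ | $x\in b$ |
| **N** | N ($a$!) | none | $a\in N(x)$ |
| **N** | 0 ($y$!) | $a\in N(x)$ | $y\in a$ |
| **T** | T ($a$!) | none | $a\in N(x),\ x\in a$ |
| **W** | W | $a\in N(x)$ | $x\in a$ |
| **C** | C | $a\in N(x)$ | $\{x\}\in N(x),\ \{x\}\subseteq a$ |
| **C** | Single | $\{x\}\in N(x)$ | $x\in\{x\}$ |
| **C** | Repl₁ | $y\in\{x\},\ At(x)$ | $At(y)$ |
| **C** | Repl₂ | $y\in\{x\},\ At(y)$ | $At(x)$ |
| **U** | U₁ ($c$!) | $a\in N(x),\ y\in a,\ b\in N(y),\ z\in b$ | $c\in N(x),\ z\in c$ |
| **U** | U₂ ($c$!) | $a\in N(x),\ y\in a,\ b\in N(x),\ z\in b$ | $c\in N(y),\ z\in c$ |
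| **A** | A₁ | $a\in N(x),\ y\in a,\ b\in N(x)$ | $b\in N(y)$ |
| **A** | A₂ | $a\in N(x),\ y\in a,\ b\in N(y)$ | $b\in N(x)$ |

Here $At(x)$ is $+x:p$, $x\in a$ or $a\in N(x)$. If two principal atoms coincide, one copy suffices; this is the closure condition of [6]. We call the calculus $\mathbf G_K$. It has no cut rule.

**Theorem 4.1 (Soundness).** *If $\Rightarrow x_0:F$ is derivable in $\mathbf G_K$, then $F$ is valid in all $K$-models.*

*Proof.* In a $K$-model, interpret world labels as worlds, neighbourhood labels as sets of worlds, and $\{x\}$ as the singleton of $x$. Initial sequents cannot be falsified. Each rule transcribes a truth clause, a property of inclusion or of singletons, or a condition on $K$-models. So an interpretation that falsifies its conclusion falsifies a premiss, once the fresh label is interpreted as the witness given by that clause or condition. ∎

## 5 Decision procedure and semantic completeness

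### 5.1 The family of a branch

Consider a branch of a root-first search from $\Rightarrow x_0:F$. A signed formula or relational atom is *recorded* if it occurs somewhere on the branch.

We may call for a rule whose principal formula is recorded but has been deleted. That rule has then been applied to the formula lower on the branch, so we do nothing and use what the earlier application recorded. With this convention, rules can be applied to recorded formulas without any appeal to contraction.

World labels are grouped into *clusters*. Each label forms a cluster by itself, with two exceptions under **C**. The label created in the repair of (hC) below joins an existing cluster, and under both **C** and **A** all labels form one cluster.

The *type* $s$ of a cluster, and of its labels, is given by

$$s^\pm=\{A\in\Sigma:\ \pm x:A\text{ is recorded for some }x\text{ in the cluster}\}.$$

Under **A**, we also put into $s^+$ every conditional recorded with sign $+$ at any label. Let $r$ be the type of the cluster of $x_0$. Let $S$ consist of the types of the other clusters, together with $r$ under **T**. Every label other than $x_0$ then has its type in $S$. Condition (hA) and the clause $s\in S$ of (hT) hold by definition.

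Write $x\rhd y$ if $a\in N(x)$ and $y\in a$ are recorded for some $a$. The search below creates each $y\ne x_0$ together with a link $x\rhd y$ from an older label. In the repair of (hC), $y$ joins the cluster of $x$ with $y\in\{x\}$ recorded. We consider only branches with these two properties.

**Lemma 5.1.** *Using relational rules and no new world labels, we can:*

1. *under* **A**, *pass from $a\in N(x)$ to $a\in N(y)$ for any labels $x,y$;*
2. *within a cluster, pass from $At(x)$ to $At(y)$;*
3. *under* **U**, *obtain $x\rhd z$ for any $x$ and any $z\neq x_0$, and under* **T** *also for $z=x_0$.*

*Proof.* (1) Rules A₁ and A₂ copy neighbourhoods along $\rhd$ in both directions.

(2) The Repl rules copy in both directions along $y\in\{x\}$. Under **C** and **A**, this atom is obtained for any $x,y$ by rules N and C, item 1, and rule W.

(3) Rule U₁ gives $x_0\rhd z$ for all $z\ne x_0$, and rule T gives $x_0\rhd x_0$. If $x\neq x_0$, apply U₂ to $x_0\rhd x$ and $x_0\rhd z$. ∎

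The next lemma carries out inside the calculus the shrinking argument of Theorem 3.1.

**Lemma 5.2 (Descent).** *Let $x$ have type $s$, let $J\subseteq\mathrm{Cond}(s)$, and let $a\in N(x)$ be recorded. After finitely many rule applications, creating no world label, every resulting branch records $c\in N(x)$ and $c\subseteq a$ for some $c$ such that:*

- (i) *$c=a$, or $+c\Vdash^\exists A$ is recorded for an antecedent $A$ from $J$;*
- (ii) *whenever $y\in c$ is recorded, now or later, finitely many further applications, creating no label, make the type of $y$ respect $J$ on every branch.*

*Proof.* Start with $c=a$, using Ref, and treat each $A>B$ in $J$ once. It is recorded with sign $+$ at some label $x'$, and by Lemma 5.1 neighbourhoods can be copied between $x$ and $x'$. Apply L> to it and the current $c$.

In the left premiss $-c\Vdash^\exists A$ is recorded, and we keep $c$. In the right premiss L∣ gives $d\subseteq c$ with $+d\Vdash^\exists A$ and $+d\Vdash^\forall A\to B$. We record $d\in N(x)$ and, by Tr, $d\subseteq a$, and continue with $d$ in place of $c$. This ensures (i).

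For (ii), L⊆ puts $y$ into every neighbourhood visited. For each $A>B$ in $J$, either R∃ gives $-y:A$, or L∀ followed by L→ gives $-y:A$ or $+y:B$. ∎

### 5.2 Proof search

**Definition 5.1 (Strategy).** Stop a branch when it reaches an initial sequent or when its pair $(r,S)$ is a $K$-family. Otherwise choose a failing instance of a condition of Definition 3.1 and *repair* it as follows. Here $x$ is a label of type $s$. If the instance concerns a formula of $s$, such as $G>H$, we choose $x$ to be a label at which it is recorded.

- **(h0)** Apply the propositional rule concerned. If an atom is in $s^+\cap s^-$, Lemma 5.1(2) leads to an initial sequent.
- **(h1)** Apply R> to $-x:G>H$, obtaining $a$. Descend from $a$ to $c$ by Lemma 5.2, and apply R∣ to $c$.
  - In the right premiss, R∀ and R→ give $y\in c$, $+y:G$ and $-y:H$.
  - In the left premiss, $-c\Vdash^\exists G$ is recorded. By (i), so is $+c\Vdash^\exists E$, where $E$ is $G$ (if $c=a$) or an antecedent from $J$. Then L∃ and R∃ give $y\in c$, $+y:E$ and $-y:G$.

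  In both cases apply (ii) to $y$.
- **(hW′)** Proceed as for (h1), except that in the left premiss rules W and R∃ give $x\in c$ and $-x:G$, and nothing more is needed.
- **(hC)** Apply R>, C, Single, and R∣ with $c=\{x\}$. In the left premiss R∃ gives $-x:G$. In the right premiss R∀ and R→ give a new $y\in\{x\}$ with $-y:H$, and $y$ joins the cluster of $x$.
- **(hN), (hW)** Obtain $a\in N(x)$ by rule N, and descend to $c$. Put a new label into $c$ by rule 0, or put $x$ into $c$ by rule W, respectively. Apply (ii) to that label.
- **(hT), (hU)** Obtain $a\in N(x)$ and $z\in a$. For (hT), take $z=x$ and use rule T. For (hU), take $z$ in a cluster that contributes $u$ to $S$ and use Lemma 5.1(3). Descend to $c$. If $c=a$, apply (ii) to $z$. Otherwise (i), L∃ and (ii) give a label whose type triggers $J$.

**Theorem 5.3 (Termination).** *The search terminates. It yields either a derivation of $\Rightarrow x_0:F$, or a branch whose pair $(r,S)$ is a $K$-family with $F\in r^-$.*

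*Proof.* Each repair is a finite tree of rule applications, so it suffices to bound the number of repairs on a branch. The type of a cluster only grows. A repair that does not close the branch makes the chosen instance true for the clusters concerned, with $J,G,H$ held fixed. It must therefore enlarge a type or create a cluster.

A repair creates at most one cluster, and only as the witness $t$ required by the instance. No member of $S$ had the required property beforehand, and this property is preserved when a type grows. Hence the type of the new cluster at the end of its repair differs from the type that any previously created cluster had at the end of its own.

So at most $4^n$ clusters are created. Each type grows at most $2n$ times, and a branch has at most $(2n+1)(4^n+1)$ repairs. Finally, $F\in r^-$ holds from the start. ∎

**Theorem 5.4 (Main theorem).** *For each of the fifteen logics $K$ and each formula $F$, the following are equivalent:*

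1. *$F$ is valid in all $K$-models;*
2. *$F$ is valid in all finite $K$-models;*
3. *$F$ is derivable in $\mathcal H_K^+$ (equivalently in $\mathcal H_K$, unless $K$ is PW or PWU);*
4. *$\Rightarrow x_0:F$ is derivable in the cut-free calculus $\mathbf G_K$.*

*Root-first proof search decides these conditions without backtracking. When it fails, a single branch yields a finite countermodel.*

*Proof.* By Theorems 3.1 and 4.1, each of 3 and 4 implies 1, and 1 implies 2 trivially. By Theorem 3.5, 2 implies 3. Theorems 5.3 and 3.3 show that 2 implies 4, and give the last two assertions. ∎

### 5.3 Admissibility of cut

Cut admissibility is the route to syntactic completeness in [6], and it was not needed above. For arbitrary sequents it can be recovered by the standard tableau argument [12].

**Proposition 5.5.** *Cut is admissible in $\mathbf G_K$.*

*Proof.* Read labelled formulas as two-sorted first-order formulas, through their truth clauses, with the relational atoms and $x\mapsto\{x\}$ as primitives. Consider the structures that satisfy the sentences expressed by the relational rules. All rules, and cut, preserve validity in these structures. It remains to show that an underivable sequent fails in one of them.

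Apply all rule instances root-first in a fair order, always moving to an underivable premiss. The set of all labels, with the recorded relational atoms and the recorded formulas $+x:p$, is a structure of the required kind. No sequent on the branch is initial, and each logical rule reduces its principal formula to instances of proper first-order subformulas. By induction, recorded formulas with sign $+$ are true and those with sign $-$ are false. ∎

## 6 Related work and discussion

The closest work is [6], whose calculus for PCL goes back to Negri and Olivetti. From [6] we have kept the sets $X^E$, the addition of the centre to its neighbourhoods, and the identification of labels under centering.

Axiomatic completeness in [6] uses a preorder on formulas, derived laws imported from [8], and three canonical models whose worlds pair maximal consistent sets with formulas. The calculi are then treated by structural lemmas, cut elimination, derivations of the axioms, two auxiliary rules, a count of the labels in a generation tree, and further countermodel constructions. Here Theorem 3.3 serves both kinds of completeness, and termination follows by counting types. Like that of [6], our decision procedure is not of optimal complexity.

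Under uniformity, a change of strategy is in fact necessary. Take $((p>q)>\bot)\to(p>q)$, and follow a branch falsified by the model with one world $w$, $N(w)=\{\{w\}\}$, $p$ true and $q$ false. For each label $y$ with $-y:p>q$, the saturation conditions of [6] for R> and L∃ demand a younger label $z$ with $y\rhd z$. Those for U₁, L> and R∃ then demand $-z:p>q$. So this branch never becomes saturated, and the uniformity cases of [6, Theorem 6.4] do not hold for the strategy stated there. Theorem 5.3 provides their intended conclusion.

Completeness for order semantics was proved by Burgess [2] and Veltman [13], and for the extensions by Giordano, Gliozzi, Olivetti and Schwind [5]. Marti [10] gives a self-contained proof for the non-nested fragment of PCL by means of convex geometries, whose feasible sets act as neighbourhoods. Schröder, Pattinson and Hausmann [11] give an optimal unlabelled tableau system for PCL. Our construction needs no order on worlds and no closure property of neighbourhoods. Different chains may share worlds, because a set with a $G$-world and no $(G\wedge H)$-world refutes $G>H$ whatever neighbourhoods it includes.

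The ingredients of the construction are known from the flat fragment. Condition (h1) is a form of Adams' criterion for entailment by quasi-conjunctions [1, 3]. Lemma 3.2 is a variant of the tolerance procedure of Goldszmidt and Pearl [7]. Short linear witnesses for negated conditionals are used by Lehmann and Magidor [9] and by Friedman and Halpern [4]. Letting one model existence theorem serve several proof systems is the method of Hintikka and Smullyan [12]. The contribution of this paper is to combine them into conditions that handle nested conditionals in all fifteen logics, and that can be checked directly both in the axiom systems and in the labelled calculi.
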